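\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wideC}{\widehat{\CC}}
\newcommand{\wideR}{\widehat{\RR}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\II}{\mathcal{I}_E}
\newcommand{\Pm}{\Phi_{\mathrm{mer}}}
\newcommand{\Pe}{\Phi_{\mathrm{ent}}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
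\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[The growth threshold in the half-plane problem]
{The Exact Growth Threshold in Nevanlinna's Half-Plane Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a closed set $E$ in the sphere and an arbitrary majorant $\Phi$, we determine exactly when there is a meromorphic function $F$ on $\CC$, with $T(r,F)=O(\Phi(r))$, that omits $E$ in the upper half-plane and is not of bounded type there. We solve the same problem for entire functions. In the case of three values, it follows that Ostrovskii's condition $\int^\infty r^{-2}\log^+T(r,F)\dd r<\infty$ is best possible, both for entire functions and for functions whose zeros, one-points and poles are real. With no restriction on growth, examples exist precisely when $E$ has logarithmic capacity zero.
\end{abstract}

\maketitle

\section{Introduction}

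Write $\HH=\{z\in\CC:\im z>0\}$. A meromorphic function on $\HH$ is of \emph{bounded type}, or lies in the Nevanlinna class $N(\HH)$, if it is a ratio of two bounded holomorphic functions. A holomorphic $F$ lies in this class exactly when $\log^+|F|$ has a harmonic majorant. The $a$-points of a nonconstant $F\in N(\HH)$ satisfy the Blaschke condition
\begin{equation}\label{eq:blaschke}
\sum_{z\in\HH,\ F(z)=a}\frac{\im z}{1+|z|^2}<\infty;
\end{equation}
see \cite[Chapter~II]{Gar07}.

For a closed set $E\subset\wideC$, call $F$ an \emph{$E$-example} if $F$ is meromorphic on $\CC$, omits $E$ in $\HH$, and $F|_\HH\notin N(\HH)$. Nevanlinna's half-plane problem asked whether $\{0,1,\infty\}$-examples exist. Their recent discovery raises the following question.

\begin{ques}\label{ques:growth}
For which sets $E$ do $E$-examples exist, and how slowly can they grow? Can they be entire?
\end{ques}

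The earlier work on this question is as follows.

\begin{itemize}
\item
In 1925, Nevanlinna \cite{Nev25} showed that a $\{0,1,\infty\}$-example must have infinite order. It is also classical that there is no $E$-example when $E$ has positive logarithmic capacity \cite[Chapters~VI and~VII]{Nev70}.

\item
In 1961, Ostrovskii \cite{Ost61} proved that no $\{0,1,\infty\}$-example satisfies
\begin{equation}\label{eq:ostrovskii}
\int^\infty\frac{\log^+T(r,F)}{r^2}\dd r<\infty.
\end{equation}

\item
In 2026, Eremenko, Kulikov and Sodin \cite{EKS26} studied functions that are defined, and omit three values, in a domain $\{y>-m(x)\}$. They found that convergence of the logarithmic integral of $m$ is the exact condition that forces bounded type in $\HH$.

\item
Later that year, He and Zhang \cite{HZ26} constructed a $\{0,1,\infty\}$-example $F$ with $F^{-1}\{0,1,\infty\}\subset\RR$. Tang, Cui, He, Hu, Li, Wang and Yu \cite{Tan26} gave such an example for which \eqref{eq:blaschke} fails for every $a\notin\{0,1,\infty\}$. Eremenko \cite{Ere26} then parametrized by trees the real functions that have $F^{-1}\{0,1,\infty\}\subset\RR$ and no other singular values. These three papers give no upper bound for the growth of the examples, and the examples have infinitely many poles.
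\end{itemize}

We answer Question~\ref{ques:growth} in full. Throughout, $E\subset\wideC$ is a closed set with at least three points whose complement $X$ is a nonempty domain. (Any other closed set with at least three points has positive capacity.) Let $\Lambda\colon\DD\to X$ be a universal covering by the unit disk, with deck group $\Gamma$, and let $d$ be the hyperbolic distance of curvature $-1$. Define
\[
\Sigma(t)=\sum_{\gamma\in\Gamma:\ d(0,\gamma0)\leq\log t}e^{-d(0,\gamma0)},
\qquad
\II(\nu)=\int_e^\infty\frac{\Sigma(\nu(r))}{r^2}\dd r,
\]
where $\nu\colon[e,\infty)\to[0,\infty)$ is nondecreasing and $\Sigma(t)=0$ for $t<1$. By Lemma~\ref{lem:series}, the convergence of $\II(\nu)$ does not depend on the choice of $\Lambda$, and $\Sigma(t)\asymp\log t$ for large $t$ when $E$ is finite.

\begin{thm}\label{thm:main}
Let $\Phi\colon[e,\infty)\to[0,\infty)$ be any function, and put
\[
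\Pm(r)=\inf_{s\geq r}\frac{\Phi(s)}{\log s},
\qquad
\Pe(r)=\inf_{s\geq r}\frac{\Phi(s)}{s}.
\]
\begin{enumerate}[label=\textup{(\alph*)}]
\item An $E$-example with $T(r,F)=O(\Phi(r))$ exists if and only if $\II(\Pm)=\infty$.
\item Let $\infty\in E$. An entire $E$-example with $T(r,F)=O(\Phi(r))$ exists if and only if $\II(\Pe)=\infty$.
\item Let $E\subset\wideR=\RR\cup\{\infty\}$ and $\II(\Pm)=\infty$. Then the example in \textup{(a)} can be taken real, with $F^{-1}(E)\subset\RR$. If also $\liminf_{r\to\infty}\Phi(r)/\log^2r>0$, it can in addition be taken with no critical or asymptotic values outside $E$.
\end{enumerate}
In each case the example can be chosen so that \eqref{eq:blaschke} fails for every $a\notin E$.
\end{thm}

For finite $E$ the criterion takes a familiar form.

\begin{cor}\label{cor:finite}
Let $E$ be finite, and let $\Phi\geq0$ be nondecreasing with
\[
\int_e^\infty\frac{\log^+\Phi(r)}{r^2}\dd r=\infty.
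\]
If $\Phi$ is convex in $\log r$, there is an $E$-example with $T(r,F)=O(\Phi(r))$, and for $E=\{0,1,\infty\}$ it can be taken with $F^{-1}(E)\subset\RR$. If $\infty\in E$ and $\Phi(r)\geq r^{1+\varepsilon}$ for some $\varepsilon>0$ and all large $r$, there is an entire $E$-example with $T(r,F)=O(\Phi(r))$.
\end{cor}

Every Nevanlinna characteristic is nondecreasing and convex in $\log r$. So for any meromorphic function that violates \eqref{eq:ostrovskii}, there is a $\{0,1,\infty\}$-example that grows no faster. As a concrete case, one may take $\Phi(r)=\exp(r/\log r)$ in both parts of the corollary.

\begin{cor}\label{cor:capacity}
An $E$-example exists if and only if $E$ has logarithmic capacity zero. If moreover $\infty\in E$, it can be taken entire.
\end{cor}

\medskip
\noindent\textbf{Sketch of the proof.}
The main point is that a piece of a function at distance $r$ from the origin, whose valence is a power of $t$, can contribute about $\Sigma(t)/r$ to the sum \eqref{eq:blaschke}, and no more. The upper bound comes from subordination to $\Lambda$.

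For the examples in (a) and (b), we add up rational or entire functions, one at each scale. The new term is negligible in $\HH$ outside a thin rectangle. Inside that rectangle it makes the sum follow $\Lambda$ over a hyperbolic disk of radius about $\log t$. This is a localized and quantitative form of the approximate solution of a Riemann--Hilbert problem by substitution of a high power, a device used by Poletsky, Bu and Schachermayer, and Forstneri\v c and Globevnik; see \cite[Section~3]{DF11}.

For (c), we follow \cite{HZ26,Tan26} in composing $\Lambda$ with the Riemann map of a polygon and reflecting. The polygon is an infinite chain with finite bays attached, which is the shape of the one-ended trees of \cite{Ere26}. The new ingredients are uniform estimates for the Riemann map and openings of adjustable width, which place each bay at a prescribed scale. The use of orbit sums in this problem goes back to \cite{EKS26}.

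\medskip
\noindent\textbf{Notation.}
We use the standard notation of value distribution theory \cite{GO08}. In particular,
\[
A(r,F)=\frac1\pi\int_{|z|<r}\frac{|F'|^2}{(1+|F|^2)^2}\dd x\dd y,
\qquad
T(r,F)=\int_0^r\frac{A(s,F)}{s}\dd s+O(1).
\]
We write $G_D(p,\cdot)$ for the Green function of a domain $D$. Put $g(x)=\log\coth(x/2)$. In $\DD$ or $\HH$, the hyperbolic disk with center $p$ and radius $R$ has Green function $g(d(p,\cdot))-g(R)$, and
\begin{equation}\label{eq:g}
g(x)-g(x+1)\geq e^{-x}\quad(x>0),
\qquad
g(x)\leq C_\varepsilon e^{-x}\quad(x\geq\varepsilon).
\end{equation}
Positive constants $c,C$ may change from line to line. They may depend on $\Lambda$, and in Section~\ref{sec:area} on $F$, but never on the parameters of a construction. A subscript $a$ allows dependence on a value $a\in X$.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:series} gives the properties of $\Sigma$ that we need, and Section~\ref{sec:area} gives a sufficient condition for bounded type. Section~\ref{sec:perturb} constructs the examples for (a) and (b). Sections~\ref{sec:chains} and~\ref{sec:reflection} construct the real examples. We prove Theorem~\ref{thm:main} and its corollaries in Section~\ref{sec:main-proof} and discuss the hypotheses in Section~\ref{sec:remarks}.

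\section{The truncated Poincar\'e series}\label{sec:series}

For $p,q\in\DD$ put
\[
P(p,q;t)=\sum_{\gamma\in\Gamma:\ d(p,\gamma q)\leq\log t}e^{-d(p,\gamma q)},
\]
so that $\Sigma(t)=P(0,0;t)$. We will often use $e^{-d(0,\zeta)}\leq1-|\zeta|\leq2e^{-d(0,\zeta)}$.

\begin{lem}\label{lem:series}
Let $Z\subset\DD$ be compact. The following hold, with constants that may depend on $Z$.
\begin{enumerate}
\item $\Sigma(st)\leq\Sigma(t)+C(1+\log s)$ for $s\geq1$.
\item $P(p,q;t)\leq C(\Sigma(t)+1)$ for all $p\in\DD$ and $q\in Z$, and $P(p,q;t)\geq c\Sigma(t)-C$ for $p,q\in Z$.
\item $\Sigma(t^2)\leq C(\Sigma(t)+1)$.
\item $\Sigma$ is bounded if and only if $E$ has positive capacity. If $E$ is finite, then $\Sigma(t)\asymp\log t$ as $t\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\varepsilon>0$ so that the hyperbolic disks of radius $2\varepsilon$ about the points of $\Gamma0$ are disjoint. By comparison of areas, at most $Ce^R$ of these points lie within distance $R$ of $0$. So each shell $R<d(0,\cdot)\leq R+1$ contributes at most $C$ to $\Sigma$, and (i) follows.

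If $d(p,p')+d(q,q')\leq D$, then $P(p,q;t)\leq e^DP(p',q';e^Dt)$. Together with (i), this proves (ii) for $p,q\in Z$. It also reduces the upper bound to the case $q=0$, $d(p,\Gamma0)\geq\varepsilon$, $t\geq1$. Put $R=1+\log t$ and
\[
h(p)=\sum_{\gamma\in\Gamma}\bigl(g(d(p,\gamma0))-g(R)\bigr)^+.
\]
This function descends to a subharmonic function on $X\setminus\{\Lambda(0)\}$ that vanishes outside a compact subset of $X$. By the maximum principle and \eqref{eq:g},
\[
P(p,0;t)\leq h(p)\leq\max_{d(p',0)=\varepsilon}h(p')
\leq C\max_{d(p',0)=\varepsilon}P(p',0;et)\leq C(\Sigma(t)+1).
\]

For (iii), let $R=\log t\geq0$. Choose at most $Ce^R$ points $p_j$ on the circle $d(0,\cdot)=R+1$ such that every point of that circle is within distance $1$ of some $p_j$. If $R+1\leq d(0,\zeta)\leq2R$, then $d(p_j,\zeta)\leq d(0,\zeta)-R\leq R$ for some $j$. Hence
\[
\Sigma(t^2)\leq\Sigma(et)+e^{-R}\sum_jP(p_j,0;t),
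\]
and (i) and (ii) apply.

The first assertion in (iv) is Myrberg's theorem: $\sum_\gamma(1-|\gamma0|)$ converges exactly when $X$ has a Green function \cite[Chapter~XI]{Tsu59}. If $E$ is finite, then $\Gamma$ has a fundamental domain of finite hyperbolic area. The integral of $P(p,0;t)$ over this domain equals $2\pi\int_0^{\log t}e^{-x}\sinh x\dd x$. So (ii) gives $\Sigma(t)\geq c\log t-C$, and (i) gives the reverse estimate.
\end{proof}

Both constructions use the divergence of $\II(\nu)$ in the following form.

\begin{lem}\label{lem:discrete}
Suppose that $\II(\nu)=\infty$. Let $r_j\to\infty$ with $0<r_{j+1}\leq Cr_j$, and let $n$ be a positive integer. Then
\[
\sum_{j:\ r_j\geq e,\ \nu(r_j)\geq r_j^n}\frac{\Sigma(\nu(r_j)^{1/n})}{r_j}=\infty.
\]
\end{lem}

\begin{proof}
Take $Q>\max(C,2)$. For every large $k$ the interval $[Q^k,Q^{k+1})$ contains some $r_j$, and we keep one of these. By monotonicity,
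\[
\frac{\Sigma(\nu(r_j))}{r_j}\geq Q^{-2}\int_{Q^{k-1}}^{Q^k}\frac{\Sigma(\nu(r))}{r^2}\dd r,
\]
so these terms have infinite sum. By Lemma~\ref{lem:series}(i), those with $\nu(r_j)<r_j^n$ are $O(kQ^{-k})$ and may be discarded. Finally, $\Sigma(t)\leq C_n(\Sigma(t^{1/n})+1)$ by Lemma~\ref{lem:series}(iii).
\end{proof}

\section{Spherical area and the Nevanlinna class}\label{sec:area}

The next proposition contains Ostrovskii's theorem, and it is stronger whenever $\Sigma(t)=o(\log t)$. Its proof does not use the logarithmic derivative.

\begin{prop}\label{prop:bounded}
Let $F$ be meromorphic on $\CC$ and omit $E$ in $\HH$. If $\II(A(\cdot,F))<\infty$, then $F|_\HH\in N(\HH)$.
\end{prop}

\begin{proof}
We may assume that $F$ is nonconstant and, after a rotation of the sphere, that $\infty\in E$. In $\HH$ write $F=\Lambda\circ W$ with $W\colon\HH\to\DD$ holomorphic. Let $U$ be a closed disk about $0$ on which $\Lambda$ is injective, and let $\mu$ be normalized area measure on $\Lambda(U)$. The subharmonic function
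\[
\int\log|F-a|\dd\mu(a)=\log^+|F|+O(1)
\]
on $\HH$ has Riesz measure $\tau=\int\sum_{F(z)=a}\delta_z\dd\mu(a)$. It has a harmonic majorant provided that $\int_\HH y(1+|z|^2)^{-1}\dd\tau<\infty$, where $y=\im z$. It is therefore enough to prove
\begin{equation}\label{eq:Jk}
\sum_{k\geq0}4^{-k}Y_k<\infty,
\qquad\text{where}\quad
Y_k=\int_{\HH\cap\{|z|<2^k\}}y\dd\tau.
\end{equation}

Put $n_k=1+A(2^k,F)$. The half-disk $\HH\cap\{|z|<2^k\}$ has $\tau$-measure at most $Cn_k$, so its points with $y\leq1/n_k$ contribute at most $C$ to $Y_k$. Let $z_k=2^ki$ and $R=1+\log(6\cdot2^kn_k)$. At the remaining points,
\[
e^{d(z,z_k)}\leq2+\frac{|z-z_k|^2}{2^ky}\leq\frac{6\cdot2^k}{y}\leq e^{R-1}.
\]
Hence $y\leq6\cdot2^k\bigl(g(d(z,z_k))-g(R)\bigr)$ there, by \eqref{eq:g}.

The map $W$ sends the hyperbolic disk of radius $R$ about $z_k$ into the one about $p=W(z_k)$. Lindel\"of's principle for Green functions gives, for $q\in U$,
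\[
\sum_{F(z)=\Lambda(q)}\bigl(g(d(z,z_k))-g(R)\bigr)^+
\leq\sum_{\gamma\in\Gamma}\bigl(g(d(p,\gamma q))-g(R)\bigr)^+.
\]
On the right, the terms with $d(p,\gamma q)\geq1$ add up to at most $CP(p,q;e^R)$. The other terms have bounded integral over $q\in U$, because the sets $\gamma U$ are disjoint and $g(d(p,\cdot))$ is locally integrable with respect to hyperbolic area. Integrating and using Lemma~\ref{lem:series}(i),(ii), we get
\[
Y_k\leq C2^k\bigl(\Sigma(A(2^k,F))+k+1\bigr).
\]
The hypothesis now gives \eqref{eq:Jk}.
\end{proof}

To apply this we estimate $A(r,F)$ in terms of $\Phi$. The second estimate below accounts for the difference between parts (a) and (b) of Theorem~\ref{thm:main}.

\begin{lem}\label{lem:majorant}
Let $F$ be nonconstant and meromorphic on $\CC$, with $T(r,F)=O(\Phi(r))$. Then $A(r,F)\leq C\Pm(er)\log r$ for large $r$. If $F$ is entire and omits two finite values in $\HH$, then $A(r,F)\leq Cr^3(1+\Pe(100r))$ for large $r$.
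\end{lem}

\begin{proof}
For $s\geq er$ we have $A(r,F)\log(s/r)\leq C\Phi(s)$ and $\log s\leq(1+\log r)\log(s/r)$. This proves the first estimate.

Now let $F$ be entire, and let $b$ be a finite value omitted in $\HH$. The zeros $z_n$ of $f(z)=F(z+i)-b$ satisfy $\im z_n\leq-1$. Differentiating the Poisson--Jensen formula at the origin gives
\[
\frac{f'(0)}{f(0)}=\frac1{\pi s}\int_0^{2\pi}\log|f(se^{i\theta})|\,e^{-i\theta}\dd\theta
-\sum_{|z_n|<s}\Bigl(\frac1{z_n}-\frac{\overline{z_n}}{s^2}\Bigr).
\]
Take imaginary parts, and use $T(s,f)\leq\log^+M(s+1,F)+C\leq CT(4s,F)$. The result is
\[
\frac34\sum_{|z_n|\leq s/2}\frac1{|z_n|^2}
\leq\sum_{|z_n|<s}|\im z_n|\Bigl(\frac1{|z_n|^2}-\frac1{s^2}\Bigr)
\leq C\Bigl(1+\frac{T(4s,F)}{s}\Bigr).
\]
Taking the infimum over $s\geq4r$, we see that $F$ has at most $Cr^2(1+\Pe(16r))$ $b$-points in $|z|\leq r$. This holds for two values $b$. The second main theorem, applied to these values and $\infty$ at a nonexceptional radius in $[r,2r]$, gives $T(r,F)\leq Cr^3(1+\Pe(32r))$. Finally, $A(r,F)\leq T(er,F)+C$.
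\end{proof}

\section{Rational and entire perturbations}\label{sec:perturb}

In this section $\infty\in E$, and we translate so that $\Lambda(0)=0$. Schottky's theorem \cite[Chapter~1]{Ahl73} states that a holomorphic function $f$ on $\DD$ omitting $0$ and $1$ satisfies $\log|f(\zeta)|\leq C(1+\log^+|f(0)|)/(1-|\zeta|)$. It implies
\begin{equation}\label{eq:schottky}
|\Lambda(\zeta)|+\frac1{\dist(\Lambda(\zeta),E)}\leq\exp\frac{C}{1-|\zeta|},
\end{equation}
where $\dist$ is Euclidean distance. Indeed, fix distinct finite points $b_1,b_2\in E$. For the first term, apply the theorem to $(\Lambda-b_1)/(b_2-b_1)$. For the second, given a finite $b\in E$, choose $b'\in\{b_1,b_2\}$ with $|b'-b|\geq|b_1-b_2|/2$. Then apply the theorem to $(b'-b)/(\Lambda-b)$, whose value at $0$ is bounded independently of $b$.

We treat two cases together, using the functions
\[
\begin{aligned}
&\text{rational case:}&B(\xi)&=\frac{1+i\xi}{1-i\xi},& v(\xi)&=\frac1{1+\xi^2};\\
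&\text{entire case:}&B(\xi)&=e^{2i\xi},& v(\xi)&=\Bigl(\frac{\sin\xi}{\xi}\Bigr)^2.
\end{aligned}
\]
For an integer $m\geq1$ define
\[
\chi=B^m\sum_{j=m}^{2m}\binom{2m}{j}(Bv)^j(B-Bv)^{2m-j}.
\]
This function oscillates rapidly with modulus close to $1$ on a real interval about $0$, and it is very small far from $0$.

\begin{lem}\label{lem:window}
There are an integer $L\geq3$ and $\eta\in(0,1/2)$, independent of $m$, with the following properties.
\begin{enumerate}
\item $|\chi|\leq|B|^m\leq1$ on $\overline\HH$.
\item $|\chi(\xi)|\leq|\xi|^{-m}$ if $|\xi|\geq L$ and $\im\xi\geq-1$. In the rational case this holds for all $|\xi|\geq L$.
\item $|B^{-3m}\chi-1|\leq2^{-m}$ for $|\xi|\leq\eta$.
\item In the rational case the only pole of $\chi$ is $-i$, of order at most $5m$. In the entire case $\log|\chi(\xi)|\leq Cm(1+|\xi|)$.
\end{enumerate}
\end{lem}

\begin{proof}
The product $Bv$ equals $(1-i\xi)^{-2}$ or $\bigl((e^{2i\xi}-1)/(2i\xi)\bigr)^2$. This gives (iv), and it shows that the sum defining $\chi$ is bounded and holomorphic on $\overline\HH$. On $\RR$ we have $|B|=1$ and $0\leq v\leq1$, so the sum has modulus at most $1$ by the binomial theorem. The maximum principle gives (i).

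In the region of (ii) we have $|B|\leq C$ and $|Bv|\leq C|\xi|^{-2}$. So $|\chi|\leq(C|\xi|^{-2})^m$, and we take $L\geq C$. Finally,
\[
1-B^{-3m}\chi=\sum_{j<m}\binom{2m}jv^j(1-v)^{2m-j}
\]
has modulus at most $(4|v||1-v|)^m$ when $|1-v|\leq|v|$. Since $v(0)=1$, this gives (iii).
\end{proof}

Fix $\rho\in(0,1)$ such that the branch of $\Lambda^{-1}$ fixing $0$ is holomorphic on $|w|\leq\rho$, with modulus at most $1/8$. For an integer $t$ consider the rectangles
\[
\Pi'=\{|\re\xi|<4L,\ |\im\xi|<t^{-1}\},
\qquad
\Pi=\{|\re\xi|\leq L,\ 0\leq\im\xi\leq t^{-3}\}.
\]
The following lemma is the basic step of the construction.

\begin{lem}\label{lem:step}
There is $t_*$ with the following property. Let $t\geq t_*$, and let $f$ be holomorphic on $\Pi'$ with $|f|\leq\rho$. Then in each of the two cases there is a function $R$ such that:
\begin{enumerate}
\item $|R|\leq e^{-t^2}$ on $\overline\HH\setminus\Pi$ and on the region in Lemma~\ref{lem:window}\textup{(ii)};
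\item in the rational case, $R$ is rational and its only possible pole is $-i$, of order at most $5t^{14}$; in the entire case, $R$ is entire and $\log|R(\xi)|\leq Ct^{14}(1+|\xi|)$;
\item every function $F$ holomorphic on $\Pi$ with $|F-f-R|\leq e^{-t^2/2}$ omits $E$ on $\Pi$ and satisfies
\[
\sum_{\xi\in\Pi,\ F(\xi)=a}\im\xi\geq c_a\Sigma(t)-C_a,\qquad a\in X.
\]
\end{enumerate}
\end{lem}

\begin{proof}
All estimates below are for large $t$. Put $s=\Lambda^{-1}\circ f$ and $s^*(\xi)=\overline{s(\overline\xi)}$, and write
\[
\omega(\xi,w)=\frac{s(\xi)+w}{1+s^*(\xi)w},
\qquad
\Lambda(\omega(\xi,w))=f(\xi)+\sum_{j\geq1}b_j(\xi)w^j.
\]
For $\xi\in\Pi'$ and $|w|\leq1/2$ we have $|\omega|\leq2/3$. So the $b_j$ are holomorphic on $\Pi'$, with $|b_j|\leq C2^j$.

\emph{Truncation.}
Cauchy's estimate gives $|s'|\leq Ct$ on $\Pi$ and on its mirror image. Hence $s^*=\overline s+O(t^{-2})$ on $\Pi$. The disk automorphisms $\phi_s(w)=(s+w)/(1+\overline sw)$ satisfy $1-|\phi_s(w)|\geq\frac79(1-|w|)$ when $|s|\leq1/8$. Thus $|\omega|\leq1-1/(4t)$ for $\xi\in\Pi$ and $|w|\leq1-1/(2t)$. For these $\xi$ and $w$, \eqref{eq:schottky} gives
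\begin{equation}\label{eq:margin}
|\Lambda(\omega)|\leq e^{Ct},
\qquad
\dist(\Lambda(\omega),E)\geq e^{-Ct}.
\end{equation}
Cauchy's estimate in $w$ now yields
\begin{equation}\label{eq:tail}
\sum_{j>t^4}|b_j(\xi)|(1-1/t)^j\leq2t\,e^{Ct-t^3/2},\qquad\xi\in\Pi.
\end{equation}

Next expand $b_j$, for $j\leq t^4$, in the Chebyshev polynomials $T_k(\xi/2L)$. Consider the ellipses with foci $\pm2L$, each labelled by the sum of its semiaxes divided by $2L$. The ellipse with label $1+c/t$ lies in $\Pi'$, so the $k$th coefficient is at most $C2^j(1+c/t)^{-k}$ in modulus. The ellipse with label $1+Ct^{-3}$ encloses $\Pi$, so $|T_k(\xi/2L)|\leq(1+Ct^{-3})^k$ on $\Pi$. Also $|T_k(\xi/2L)|\leq(1+|\xi|)^k$ everywhere. The partial sum $a_j$ of degree $t^6$ therefore satisfies
\begin{equation}\label{eq:cheb}
|a_j-b_j|\leq e^{-ct^5}\ \text{ on }\Pi,
\qquad
|a_j(\xi)|\leq(2+2|\xi|)^{t^6}\ \text{ on }\CC.
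\end{equation}
Take $m=t^{10}$ in the definition of $\chi$, and set
\[
R=\sum_{j=1}^{t^4}a_j\,\bigl((1-1/t)\chi\bigr)^j.
\]

\emph{Size.}
Wherever $|\chi|\leq1$ we have $|R|\leq t^4(2+2|\xi|)^{t^6}|\chi|$. On the region in Lemma~\ref{lem:window}(ii), this is at most $t^4|\xi|^{2t^6-m}$. If $\xi\in\overline\HH\setminus\Pi$ and $|\xi|<L$, then $\im\xi>t^{-3}$. So $|B|\leq e^{-ct^{-3}}$ and $|R|\leq t^4C^{t^6}e^{-ct^7}$. This proves (i), and shows that $R(\infty)=0$ in the rational case. Part (ii) follows from Lemma~\ref{lem:window}(iv) and \eqref{eq:cheb}.

\emph{Omitted values.}
Let $F$ be as in (iii), and put $\omega_1(\xi)=\omega(\xi,(1-1/t)\chi(\xi))$. By \eqref{eq:tail} and \eqref{eq:cheb},
\begin{equation}\label{eq:model}
|F-\Lambda\circ\omega_1|\leq2e^{-t^2/2}\quad\text{on }\Pi.
\end{equation}
By \eqref{eq:margin}, $F$ omits $E$ on $\Pi$.

\emph{The $a$-points.}
After enlarging $C_a$, we may assume that $t$ is large in terms of $a$. Near $0$ we have $B=e^{i\beta}$, where $\beta=2\arctan\xi$ or $\beta=2\xi$. There are at least $cm$ points $\xi_0\in[-\eta/2,\eta/2]$ with $B(\xi_0)^{3m}=1$. Near each of them use the coordinate $\theta=3m(\beta(\xi)-\beta(\xi_0))$, and consider the cell
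\[
|\re\theta|\leq4,\qquad0\leq\im\theta\leq1.
\]
The cells lie in $\Pi$ and have diameter $O(1/m)$ in the $\xi$-plane. No point lies in more than two of them. On a cell we have $\im\xi\geq cm^{-1}\im\theta$. By Lemma~\ref{lem:window}(iii) and the bound on $s'$, we also have
\begin{equation}\label{eq:cell}
\omega_1=\omega_0+O(t^{-9}),
\qquad\text{where}\quad
\omega_0=\phi_{s(\xi_0)}\bigl((1-1/t)e^{i\theta}\bigr).
\end{equation}

Let $\zeta\in\Lambda^{-1}(a)$ be such that $w=\phi_{s(\xi_0)}^{-1}(\zeta)$ satisfies $1/2\leq|w|\leq1-4/t$. Then $\omega_0=\zeta$ at a point with $|\re\theta|\leq\pi$ and $\frac34(1-|w|)\leq\im\theta\leq\log2$. Let $D_\zeta$ be the closed hyperbolic disk of radius $\varepsilon_a$ about $\zeta$. If $\varepsilon_a$ is small, these disks are disjoint, and $\omega_0$ maps a subset $V_\zeta$ of the cell conformally onto $D_\zeta$, with $\im\theta\geq(1-|w|)/2$ on $V_\zeta$.

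The restrictions of $\Lambda$ to the disks $D_\zeta$ differ only by deck transformations. Hence $|\Lambda\circ\omega_0-a|\geq c_a$ on $\partial V_\zeta$. On $V_\zeta$, \eqref{eq:cell} gives $d(\omega_0,\omega_1)=O(t^{-8})$, so $|F-\Lambda\circ\omega_0|\leq C_at^{-8}$ by \eqref{eq:model}. By Rouch\'e's theorem, $F$ has an $a$-point in $V_\zeta$. Since $d(0,w)=d(s(\xi_0),\zeta)$, the sum of $\im\xi$ over the $a$-points in one cell is at least
\[
\frac cm\bigl(P(s(\xi_0),q;t/4)-C_a\bigr),
\]
where $q$ is a fixed point of $\Lambda^{-1}(a)$. Summing over the cells and using Lemma~\ref{lem:series}(i),(ii) completes the proof.
\end{proof}

We now apply this step at a geometric sequence of scales.

\begin{prop}\label{prop:sum}
Suppose that $\infty\in E$ and $\II(\nu)=\infty$. Then there are a meromorphic function $F$ with $T(r,F)=O(\nu(r)\log r)$ and an entire function $F$ with $\log M(r,F)=O(r\nu(r))$. Each omits $E$ in $\overline\HH$ and violates \eqref{eq:blaschke} for every $a\in X$.
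\end{prop}

\begin{proof}
Put
\[
\ell_k=(12L)^k,\qquad
\xi_k=\frac z{\ell_k}-6L,\qquad
t_k=\lfloor\nu(\ell_k)^{1/15}\rfloor.
\]
Choose $k_0$ with $\ell_{k_0}\geq t_*$ and $\sum_{k\geq k_0}e^{-\ell_k^2/2}\leq\rho$. In what follows, sums are restricted to the set $\mathcal K$ of indices $k\geq k_0$ with $t_k\geq\ell_k$. By Lemmas~\ref{lem:discrete} and~\ref{lem:series}(i),
\begin{equation}\label{eq:diverge}
\sum_k\Sigma(t_k)/\ell_k=\infty.
\end{equation}

Let $\Pi_k$ and $\Pi_k'$ be the sets in the $z$-plane that correspond to $\Pi$ and $\Pi'$ in the variable $\xi_k$, with $t=t_k$. The disk $|\xi_k|\leq L$ and the set $\Pi_k$ lie in the annulus $\ell_k<|z|<\ell_{k+1}$. Also $\Pi_k'\subset\{\re z>\ell_k,\ |\im z|<1\}$.

Suppose that $R_j$ has been defined for $j<k$, and put $f_k(z)=\sum_{j<k}R_j(\xi_j)$. On $\Pi'_k$ we have $|\xi_j|\geq L$ and $\im\xi_j\geq-1$ for $j<k$. So $|f_k|\leq\sum_je^{-t_j^2}\leq\rho$ there. Let $R_k$ be the function that Lemma~\ref{lem:step} gives for $f_k$ and $t_k$. We have $|R_k(\xi_k)|\leq e^{-t_k^2}$ for $|z|\leq\ell_k$. Hence
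\[
F(z)=\sum_kR_k(\xi_k)
\]
is meromorphic on $\CC$ in the rational case and entire in the entire case.

On $\overline\HH\setminus\bigcup_k\Pi_k$ we have $|F|\leq\rho$, so $F$ omits $E$ there. Since $(t_j)$ is nondecreasing, on $\Pi_k$ we have
\[
|F-f_k-R_k|\leq\sum_{j>k}e^{-t_j^2}\leq e^{-t_k^2/2}.
\]
By Lemma~\ref{lem:step}(iii), $F$ omits $E$ on $\Pi_k$. The same lemma shows that $\Pi_k$ contributes at least $(c_a\Sigma(t_k)-C_a)/\ell_k$ to the sum \eqref{eq:blaschke}. That sum therefore diverges, by \eqref{eq:diverge}.

Finally, let $\ell_k\leq r<\ell_{k+1}$, where now $k$ need not lie in $\mathcal K$. Then
\[
\sum_{j\leq k}t_j^{14}\leq\sum_{j\leq k}\frac{\nu(r)}{\ell_j}\leq\nu(r).
\]
In the rational case, $|F|\leq1$ on the circle $|z|=\ell_{k+1}$. Inside this circle $F$ has at most $5\nu(r)$ poles, all of modulus greater than $1$. So $T(r,F)\leq T(\ell_{k+1},F)\leq C\nu(r)\log r$. In the entire case, the terms with $j>k$ add up to at most $1$ on $|z|=r$, and Lemma~\ref{lem:step}(ii) gives $\log M(r,F)\leq Cr\nu(r)$.
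\end{proof}

\section{Chains of tiles}\label{sec:chains}

In this section and the next, $E\subset\wideR$ and $\Sigma$ is unbounded. Then $E$ has capacity zero, so $\wideR\setminus E$ has at least three components, which we call \emph{gaps}. The limit set of $\Gamma$ is all of $\partial\DD$, since otherwise $\sum_\gamma(1-|\gamma0|)$ would converge. Consequently every $\Gamma$-orbit on $\partial\DD$ is dense.

Complex conjugation is an isometry of the hyperbolic metric of $X$. So the components of $\Lambda^{-1}(\wideR\setminus E)$ are disjoint complete geodesics, which we call \emph{walls}. Reflection in a wall takes $\Lambda$ to $\overline\Lambda$. The walls cut $\DD$ into hyperbolically convex \emph{tiles}, whose adjacency graph is a tree. Each tile is mapped conformally onto the upper or the lower half-plane and has exactly one side over each gap. When we speak of a union of tiles, we include the walls between them.

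Fix three gaps $J_1,J_2,J_3$. Let $K$ be the union of four tiles $\Delta_1,\dots,\Delta_4$, where consecutive tiles are separated by walls over $J_2,J_3,J_2$, in that order. It is convex, and hence a Jordan domain. Let $S_0$ be the side of $\Delta_1$ over $J_1$. Let $S_1$ and $S_2$ be the sides of $\Delta_4$ over $J_1$ and $J_3$. There is $\gamma\in\Gamma$, fixed from now on, that takes $\Delta_1$ to the tile beyond $S_1$. Then $\gamma S_0=S_1$, and the domains $\gamma^jK$ are disjoint and form a chain.

The wall $S_0$ shares no endpoint with $S_1$ or $S_2$. Otherwise the two walls $\Delta_1|\Delta_2$ and $\Delta_2|\Delta_3$ would have that endpoint too. Reflecting the second in the first, we would find three sides of $\Delta_1$ with a common endpoint, which is impossible.

There are thus a conformal map $\kappa\colon\HH\to K$ and $b>1$ such that $S_0$ corresponds to an arc in $\{|z|<1/b\}$, while $S_1$ and $S_2$ correspond to arcs in $\{|z|>b\}\cup\{\infty\}$. We normalize $\Lambda$ so that $\kappa(i)=0$.

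For $t\geq1$, let $K(t)$ be the union of $K$ and all tiles beyond $S_2$ that meet the disk $|\zeta|<1-1/t$. The added tiles form a \emph{bay}. The domain $K(t)$ is convex, and $K(1)=K$.

\begin{lem}\label{lem:bay}
The domain $K(t)$ has at most $Ct^2$ tiles, and for every $a\in X$,
\[
\sum_{\zeta\in K(t),\ |\zeta|>1/2,\ \Lambda(\zeta)=a}G_{K(t)}(0,\zeta)\geq c_a\Sigma(t)-C_a.
\]
\end{lem}

\begin{proof}
Suppose that a tile $\Delta$, say over $\HH$, contains a point $\zeta$ with $d(0,\zeta)<R=\log2t$. Then $\Lambda(\zeta)$ is joined to $i$ in $X$ by a curve of hyperbolic length at most $R+C$. Fold this curve into the closed upper half-plane by conjugation, and lift it to the closure of $\Delta$. This shows that the point of $\Delta$ over $i$ lies within $2R+C$ of $0$. The fibers over $\pm i$ have at most $Ce^{2R}$ such points, which proves the first assertion.

Let $K_\infty$ be the union of $K$, the wall $S_2$, and the whole hyperbolic half-plane beyond $S_2$. It is convex and contains $0$, so $(1-1/t)K_\infty\subset K(t)$. It coincides with $\DD$ near some point $\zeta_0\in\partial\DD$. By Hopf's lemma, $G_{K_\infty}(0,\zeta)\geq c(1-|\zeta|)$ near $\zeta_0$. So there is a fixed disk $V$ about $\zeta_0$, of radius less than $1/2$, such that for large $t$,
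\[
G_{K(t)}(0,\zeta)\geq G_{K_\infty}\Bigl(0,\frac{\zeta}{1-1/t}\Bigr)\geq c(1-|\zeta|)
\qquad\text{if }\zeta\in V,\ 1-|\zeta|\geq\frac2t.
\]
Finitely many $\Gamma$-images of $V$ cover $\partial\DD$. They therefore contain all but finitely many points of $\Lambda^{-1}(a)$. Each of the finitely many transformations involved changes $1-|\zeta|$ by a bounded factor. So the sum in the lemma is at least $cP(0,q;ct)-C_a$, where $q\in\Lambda^{-1}(a)$ is fixed. Now apply Lemma~\ref{lem:series}(i),(ii).
\end{proof}

We next join translates of these domains. Let $t_0=1$, and for $j\geq1$ choose parameters $t_j\geq1$ and $\varepsilon_j\in(0,\infty]$. Fix $q_0\in S_0$. The $j$th \emph{opening} is
\[
\sigma_j=\gamma^j\{\zeta\in S_0:d(\zeta,q_0)<\varepsilon_j\}.
\]
Define the simply connected domains
\[
\Omega_j=\bigcup_{k<j}\gamma^kK(t_k)\cup\gamma^jK\cup\bigcup_{1\leq k\leq j}\sigma_k,
\qquad
\Omega=\bigcup_{j\geq1}\Omega_j.
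\]
Put $p_j=\gamma^j0$ and $\mu_j=G_{\Omega_j}(0,p_j)$. Note that $\mu_j$ depends only on $t_0,\dots,t_{j-1}$ and $\varepsilon_1,\dots,\varepsilon_j$.

Let $\kappa_j=\gamma^j\circ\kappa$, and let $\alpha_j$ be the image under $\kappa_j$ of the upper unit semicircle. This is a crosscut of $\Omega$ through $p_j$. Let $V_j$ be the component of $\Omega\setminus\alpha_j$ that does not contain $0$. Finally, let $\psi\colon\Omega\to\DD$ be conformal with $\psi(0)=0$. The next lemma shows that $\mu_j$ determines the scale of the $j$th link, whatever the later parameters are.

\begin{lem}\label{lem:scale}
There are constants $\vartheta\in(0,1)$, $c_1>0$ and $C$, independent of the parameters, such that for $j\geq1$:
\begin{enumerate}
\item $\mu_j\leq G_\Omega(0,p_j)\leq C\mu_j$ and $\mu_j\leq C\vartheta^j$;
\item $\diam\psi(V_j)\leq C\mu_j$;
\item $\mu_{j+1}\geq c_1\mu_j$ if $\varepsilon_{j+1}=\infty$;
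\item $\mu_j$ is a continuous function of $\varepsilon_j\in(0,\infty]$, and $\mu_j\to0$ as $\varepsilon_j\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal A=\{z\in\HH:1/b<|z|<b\}$. We use two facts about a nonnegative harmonic function $h$ on $\mathcal A$ that vanishes on the two real boundary segments. On the unit semicircle,
\[
h\leq\vartheta\sup_{\mathcal A}h
\qquad\text{and}\qquad
h\leq Ch(i),
\]
where $\vartheta<1$ and $C$ depend only on $b$. These are the two-constants theorem and the boundary Harnack inequality. By the choice of $b$, the map $\kappa_j$ takes the two segments into $\partial\Omega\cap\partial\Omega_j$.

Put $u=G_\Omega(0,\cdot)$, $u_j=G_{\Omega_j}(0,\cdot)$ and $M_j=\sup_{\alpha_j}u$. By the maximum principle, $u\leq M_j$ on $V_j$. Since $\kappa_{j+1}(\mathcal A)\subset V_j$, it follows that $M_{j+1}\leq\vartheta M_j$.

The function $u-u_j$ is nonnegative and harmonic on $\Omega_j$. Its boundary values vanish except on $\partial\Omega_j\cap\Omega$, and that set lies in $V_j$. So $u-u_j\leq M_j$ on $\Omega_j$, and hence $u-u_j\leq\vartheta M_j$ on $\alpha_j$. Also $u_j\leq C\mu_j$ on $\alpha_j$. Thus $M_j\leq C\mu_j+\vartheta M_j$, and
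\[
\mu_j\leq u(p_j)\leq M_j\leq C\mu_j.
\]
Since $\mu_1\leq G_\DD(0,p_1)$, this proves (i).

The function $\psi\circ\kappa_j$ has no zeros, and its modulus tends to $1$ on the two segments. It therefore extends by reflection to a univalent holomorphic function on the annulus $1/b<|z|<b$. Koebe's distortion theorem and the Schwarz--Pick lemma give
\[
\diam\psi(\alpha_j)\leq C|(\psi\circ\kappa_j)'(i)|\leq C(1-|\psi(p_j)|)\leq Cu(p_j).
\]
A crosscut of $\DD$ of diameter $\delta$ separates from $0$ a region of diameter at most $C\delta$. This proves (ii).

If $\varepsilon_{j+1}=\infty$, then $u_{j+1}$ is positive and harmonic on $\gamma^j(K\cup S_1\cup\gamma K)$. Harnack's inequality gives $\mu_{j+1}\geq c_1u_{j+1}(p_j)\geq c_1\mu_j$, which is (iii).

Continuity in (iv) follows from Carath\'eodory's kernel theorem. On $\gamma^jK$, the function $u_j$ is bounded by $\sup_{\gamma^jK}G_\DD(0,\cdot)<\infty$ and vanishes on the boundary outside $\sigma_j$. The harmonic measure of $\sigma_j$ in $\gamma^jK$ at $p_j$ tends to $0$ with $\varepsilon_j$, and so does $\mu_j$.
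\end{proof}

\section{Reflection across the boundary of a chain}\label{sec:reflection}

Put $r_j=1/(C\mu_j)$, with $C$ as in Lemma~\ref{lem:scale}(ii). By part (i) of that lemma, $r_j\geq c\vartheta^{-j}$. We now turn the domain $\Omega$ into a meromorphic function.

\begin{prop}\label{prop:reflection}
For any choice of parameters there is a real meromorphic function $F$ on $\CC$, with $F^{-1}(E)\subset\RR$, that has the following properties.
\begin{enumerate}
\item $A(r,F)\leq C\sum_{k<j}t_k^2$ for $1\leq r\leq r_j$.
\item If $\sum_j\Sigma(t_j)/r_j=\infty$, then \eqref{eq:blaschke} fails for every $a\in X$.
\item If the sum in \textup{(ii)} diverges and every $\varepsilon_j=\infty$, then $F$ has no critical or asymptotic values in $X$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:scale}, the closures of the sets $\psi(V_j)$ decrease to one point of $\partial\DD$. Rotate $\psi$ so that this point is $1$, and put
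\[
W(z)=\psi^{-1}\Bigl(\frac{z-i}{z+i}\Bigr),\qquad f=\Lambda\circ W.
\]
If $W(z)\in V_j$, then $2/|z+i|\leq1/r_j$. Hence
\begin{equation}\label{eq:inside}
W(\HH\cap\{|z|<r_j\})\subset\Omega_j\qquad\text{when }r_j\geq1.
\end{equation}

Let $z$ tend to a point of $\RR$. Then $W(z)$ leaves every compact subset of $\Omega$, while it stays in some $\Omega_j$. This domain has finitely many tiles, so the preimage in $\Omega_j$ of any compact subset of $\wideC\setminus\wideR$ is compact. Thus $f(z)$ approaches $\wideR$, that is, $\log|(f-i)/(f+i)|\to0$. By the reflection principle, $f$ extends to a real meromorphic function $F$ on $\CC$. It omits $E$ in both open half-planes.

Each tile and its mirror image together cover the sphere once, up to a null set. So (i) follows from \eqref{eq:inside} and Lemma~\ref{lem:bay}.

Let $u=G_\Omega(0,\cdot)$ and $j\geq1$. Fix a small circle about $0$ in $K$. On this circle, Harnack's inequality gives $u\circ\gamma^j\geq c\mu_j$, while $G_{K(t_j)}(0,\cdot)\leq G_\DD(0,\cdot)\leq C$. By the maximum principle,
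\[
u(\gamma^j\zeta)\geq c\mu_jG_{K(t_j)}(0,\zeta),
\qquad\zeta\in K(t_j),\ |\zeta|>1/2.
\]
Conformal invariance and Lemma~\ref{lem:bay} now give
\[
\sum_{z\in\HH\setminus\{i\},\ F(z)=a}G_\HH(i,z)
\geq\sum_{j\geq1}\frac{c_a\Sigma(t_j)-C_a}{r_j}.
\]
Since $\sum1/r_j<\infty$ and $G_\HH(i,z)\leq C\im z/(1+|z|^2)$ away from $i$, this proves (ii).

For (iii), note that $F$ is transcendental by (ii). Let $J$ be a gap, and put $U=(\CC\setminus\RR)\cup J$. Every component of $F^{-1}(\CC\setminus\RR)$ has the form $W^{-1}(\Delta)$ for a tile $\Delta\subset\Omega$, or is the mirror image of such a set. Consider the inverse branch $\varphi=W^{-1}\circ(\Lambda|_\Delta)^{-1}$ of $F$. The side of $\Delta$ over $J$ lies either entirely in $\Omega$ or entirely in $\partial\Omega$. In the first case $\varphi$ continues to $U$ through the adjacent tile. In the second case it continues to $U$ by reflection. It has no pole, since otherwise $F$ would have a limit at $\infty$ and be rational. By symmetry, the same holds for the mirror images. So $F$ is a covering over $U$. As $J$ varies, these sets $U$ cover $X$.
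\end{proof}

\section{Proof of the main theorem}\label{sec:main-proof}

It remains to assemble the results above and to choose the parameters of the chain.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Necessity in \textup{(a)} and \textup{(b)}.}
Let $F$ be an $E$-example with $T(r,F)=O(\Phi(r))$. Put $\nu=\Pm$ in case (a) and $\nu=\Pe$ in case (b). Lemmas~\ref{lem:majorant} and~\ref{lem:series}(i) give
\[
\Sigma(A(r,F))\leq\Sigma(\nu(100r))+C\log r
\]
for large $r$. If $\II(\nu)$ were finite, Proposition~\ref{prop:bounded} would show that $F|_\HH\in N(\HH)$.

\emph{Sufficiency in \textup{(a)} and \textup{(b)}.}
We have $\Pm(r)\log r\leq\Phi(r)$ and $r\Pe(r)\leq\Phi(r)$. So Proposition~\ref{prop:sum} supplies the examples. In (a) we first apply a M\"obius map to arrange that $\infty\in E$. This preserves $\Gamma$ and $N(\HH)$, and changes $T(r,F)$ by a bounded amount.

\emph{Part \textup{(c)}.}
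Put $\nu=\Pm$. Since $\II(\nu)=\infty$, both $\Sigma$ and $\nu$ are unbounded. Take $Q>\max(e,1/c_1)$ and a large $k_0$. Let $\ell_1<\ell_2<\cdots$ be those powers $\ell=Q^k$, $k\geq k_0$, for which $\nu(\ell)\geq\ell^3$, and put $t_j=\nu(\ell_j)^{1/3}$. By Lemma~\ref{lem:discrete}, $\sum_j\Sigma(t_j)/\ell_j=\infty$.

We choose the $\varepsilon_j$ in turn so that $r_j=\ell_j$. The choice $\varepsilon_j=\infty$ gives $r_j<\ell_j$. For $j=1$ this holds because $k_0$ is large, and for $j>1$ it follows from Lemma~\ref{lem:scale}(iii). Also $r_j\to\infty$ as $\varepsilon_j\to0$. So a suitable $\varepsilon_j$ exists, by Lemma~\ref{lem:scale}(iv).

Let $F$ be the function given by Proposition~\ref{prop:reflection}. It violates \eqref{eq:blaschke} for every $a\in X$. For large $r$, let $j$ be the first index with $r_j>r$. For $1\leq k<j$ we have $t_k^2=t_k^3/t_k\leq\nu(r)/r_k$. Hence $A(r,F)\leq C(1+\nu(r))$, and
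\[
T(r,F)\leq C\nu(r)\log r\leq C\Phi(r).
\]

For the last assertion of (c), take $\varepsilon_j=\infty$ for all $j$. Since $r_j$ does not depend on $t_j$, we may define inductively
\[
t_j=\begin{cases}
\nu(r_j)^{1/3},&\text{if }r_j\geq e\text{ and }\nu(r_j)\geq r_j^3,\\
1,&\text{otherwise}.
\end{cases}
\]
By Lemma~\ref{lem:scale}, $r_j\geq c\vartheta^{-j}$ and $r_{j+1}\leq r_j/c_1$. So $\sum_j\Sigma(t_j)/r_j=\infty$ by Lemma~\ref{lem:discrete}, and parts (ii) and (iii) of Proposition~\ref{prop:reflection} apply. The first $j$ with $r_j>r$ is $O(\log r)$, and $t_k^2\leq1+\nu(r)/r_k$ for $1\leq k<j$. Therefore $A(r,F)\leq C(\log r+\nu(r))$, and
\[
T(r,F)\leq C\bigl(\log^2r+\Phi(r)\bigr)=O(\Phi(r)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Here $\Sigma(t)\asymp\log t$ for large $t$. If $\Phi$ is convex in $\log r$, then $(\Phi(s)-\Phi(e))/(\log s-1)$ is nondecreasing. So
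\[
\Pm(r)\geq\frac{\Phi(r)-\Phi(e)}{2\log r},\qquad r\geq e^2,
\]
and $\II(\Pm)=\infty$. If $\Phi(r)\geq r^{1+\varepsilon}$ for large $r$, then $\Pe(r)\geq\Phi(r)^{\varepsilon/(1+\varepsilon)}$ for large $r$, and $\II(\Pe)=\infty$. In both cases Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:capacity}]
If $E$ has positive capacity, then $\Sigma$ is bounded, and Proposition~\ref{prop:bounded} rules out $E$-examples. Otherwise there is a nondecreasing $\nu$ with $\Sigma(\nu(r))\geq r$. Apply Theorem~\ref{thm:main} to $\Phi(r)=r\nu(r)$, for which $\Pm\geq\Pe=\nu$.
\end{proof}

\section{Further remarks}\label{sec:remarks}

The criteria for meromorphic and for entire functions are different. Taking $\Phi=T(\cdot,F)$ in Theorem~\ref{thm:main}(b), we see that every entire $\{0,1,\infty\}$-example satisfies $T(r,F)/r\to\infty$. Now let $R_1=e$ and $R_{k+1}=\exp\exp R_k$, and put $\nu(r)=e^{R_k}$ on $[R_k,R_{k+1})$. Then $\int^\infty r^{-2}\log\nu(r)\dd r=\infty$. The majorant $\nu(r)\log r$ gives a meromorphic example of lower order zero, with real zeros, one-points and poles. The majorant $r\nu(r)$ gives an entire example of lower order one.

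Parts (b) and (c) cannot be combined. By Edrei's theorem \cite{Edr55}, an entire function with only real zeros and one-points has order at most one, so it is of bounded type in $\HH$.

When $E$ has three points, the extra growth condition in (c) is necessary. Indeed, Eremenko \cite{Ere04} proved that a transcendental meromorphic function with only three critical values satisfies $\liminf T(r,F)/\log^2r\geq\sqrt3/(2\pi)$. Theorem~\ref{thm:main} thus also determines which majorants admit an example in the class studied in \cite{Ere26}.

Finally, infinite sets $E$ give other thresholds. For $E=\ZZ\cup\{\infty\}$, Aaronson and Denker \cite{AD99} showed that the Poincar\'e series diverges logarithmically:
\[
\sum_{\gamma\in\Gamma}e^{-s\,d(0,\gamma0)}\asymp\log\frac1{s-1},\qquad s\downarrow1.
\]
For $s=1+1/\log t$ the left side is comparable to $\Sigma(t)$. To see this, split the sum at the distances $2^k\log t$ and use Lemma~\ref{lem:series}(iii). So $\Sigma(t)\asymp\log\log t$. For functions that omit $\ZZ\cup\{\infty\}$ in a half-plane, the sharp replacement for \eqref{eq:ostrovskii} is therefore
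\[
\int^\infty\frac{\log^+\log^+T(r,F)}{r^2}\dd r<\infty.
\]

\end{document}
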